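\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{pf}{\par\noindent{\sc Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\hilb}{\mathfrak H_{d,g,r}}
\newcommand{\hb}{\mathfrak H^{\flat}_{d,g,r}}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\pr}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
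\begin{center}
{\bf Picard groups of Hilbert schemes of curves in the Brill--Noether range}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} {\em Kouvidakis determined the integral Picard group of
the Hilbert scheme of smooth curves of degree $d$ and genus $g\ge4$ in $\pr^r$
for $d\ge 2g+1$ and $3<r<d-g$. We extend his theorem to all $r\ge4$ and all
degrees with Brill--Noether number $\rho\ge2$, for the open subscheme of curves
with $(r+1)h^1(\cO(1))<g$. This subscheme contains every linearly normal curve
and every non-special curve. The bound $\rho\ge 2$ is sharp. The main step is a
strengthening of the Gieseker--Petri theorem: the pairs $(C,L)$ with
non-injective Petri map depend on at most $3g-4$ parameters.}

\begin{center}{\bf Notation and conventions}\end{center}
\noindent
We work over $\mathbb C$, with $g\ge4$ and $r\ge3$.\\
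$a=r+1$, \ $b=g-d+r$, \ $\rho=g-ab$.\\
$\M_g$, $\Mb_{g,n}$ : Moduli stacks of smooth curves and of stable pointed curves.\\
$\lambda_i$, $\psi_i$ : Chern classes of the Hodge bundle and cotangent classes;
$\lambda=\lambda_1$.\\
$J^d(C)$ : Variety of line bundles of degree $d$ on $C$, with theta class $\theta$.\\
$W^r_d(C)$, $G^r_d(C)$ : Brill--Noether schemes of line bundles and of linear series.\\
$\J$ : Stack of pairs $(C,L)$ with $\deg L=d$. It is smooth of dimension $4g-4$,
since scalars act on $L$.\\
$\mu_L$ : Petri map $H^0(L)\otimes H^0(K_C\otimes L^{-1})\to H^0(K_C)$.\\
$\hilb$ : Open subscheme of the Hilbert scheme of $\pr^r$ formed by the smooth,
irreducible, non-degenerate curves of degree $d$ and genus $g$.\\
$\hb$ : Open subscheme of $\hilb$ where $(r+1)\,h^1(\cO_C(1))<g$.\\
$q$, $\mathcal F$ : Universal curve over $\hilb$, and the pull back of $\cO(1)$ to it.\\
$\pr(V)$ : Space of lines in $V$.

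\section{Introduction}
The Hilbert scheme carries the divisor classes
\[
\sA=q_*(\mathcal F^2),\qquad \sB=q_*(\mathcal F\omega_q),\qquad
\sC=q_*(\omega_q^2).
\]
Kouvidakis \cite{K} proved that, for $d\ge2g+1$ and $3<r<d-g$, the group
$\Pic\hilb$ is free of rank three, and he wrote down a basis in terms of these
classes. Melo and Viviani \cite{MV} later computed $\Pic\J$; see also \cite{ERW}.
Their result easily gives the same answer for the open set of non-special curves
when $r\ge4$ and $d>g+r$. Curves of general moduli, however, occur in $\hilb$ as
soon as $\rho\ge0$. For $d<g+r$ all curves in $\hilb$ are special, and the
Hilbert scheme no longer dominates $\J$. Ciliberto \cite{Ci} described the
rationally determined line bundles on the fibers of $q$ for $\rho\ge2$, but we
know of no general computation of the Picard group of the base.

We treat the range $\rho\ge2$, that is, $d\ge r+(rg+2)/(r+1)$. Here $\hilb$ may
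have extra components made of very special curves \cite{Ke}, and we work on $\hb$.
It contains all curves that are linearly normal or non-special, and it is the
whole of $\hilb$ if $d>\frac{2r-1}{r+1}g+1$. Theorem \ref{main} says that $\hb$
is locally factorial and that, for $r\ge4$,
\[
\Pic\hb=\Z\,\frac{\sA+\sB}{2}\ \oplus\ \Z\,\frac{\sA-\sB}{2}\ \oplus\
\Z\,\frac{\sC}{12},
\]
except that there is one relation when $d=g+r\ge2g-1$. The remarks after the
theorem show that this fails for $\rho=0,1$, and that new Weil divisor classes
can appear if the bound on $h^1$ is dropped.

We compute along the map to $\M_g$. Its general fiber is handled by the Lefschetz
theorem of Fulton--Lazarsfeld and Debarre \cite{FL,Db}, together with a family of
curves on a K3 surface when $\rho=2$. Wen \cite{W} follows this plan for pencils,
with rational coefficients. The universal space of pencils is smooth, but for
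larger $r$ the singularities, and the divisors that do not dominate $\M_g$, have
to be controlled. This is done by Theorem \ref{petri}, the main new ingredient.

\section{Intersection calculations}
The proofs rely on the following known facts.
\begin{enumerate}
\item The group $\Pic\J$ is freely generated by the determinants of cohomology of
$\omega$, $L$ and $\omega\otimes L$, see \cite[Theorem A]{MV}.

\item On $\Mb_{h,n}$ the Hodge bundle and the $\psi_i$ are nef. The top Chern
class of a nef bundle, times a product of nef divisors, has non-negative degree
on every subvariety \cite[8.2]{L2}. The class $\lambda_h$ annihilates cycles
supported outside the locus of curves of compact type. For a stable family over a
smooth projective base, smooth outside a normal crossing divisor, the Chern forms
of the Hodge metric define currents representing the $\lambda_i$, see
\cite[5.23]{CKS}.

\item Let $D\subset\Mb_{h,2}$ be the sum of the boundary divisors whose node
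separates the two marked points $x,y$, and put
$\Theta=\frac12(\psi_1+\psi_2-D)$. On curves of compact type, $\Theta$ is the pull
back, by the section $x-y$ of the Jacobian, of the symmetric theta class
trivialized along zero \cite{Hn}. In particular $\Theta^{h+1}=0$ there, and
$\Theta$ is rationally trivial on any family of compact type on which $x-y$ is a
torsion section.

\item On $J^d(C)$ the cohomology of a Poincar\'e bundle is computed by a map of
vector bundles $u:E_0\to E_1$, of arbitrarily large ranks, with
$E_0^\vee\otimes E_1$ ample. If $\rho\ge1$, then $W^r_d(C)$ is non-empty and
connected. Near a point $L$ one can replace $u$ by an $h^1(L)\times h^0(L)$
matrix, and $\mu_L$ is injective exactly when its entries have independent
differentials. This condition is open in families. See \cite[IV, VII]{ACGH} and
\cite{FL}.

\item Let $C$ be a general curve and $2\le e\le r$. The pairs $(V,D)$, where
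$V\in G^r_d(C)$ and $D$ is an effective divisor of degree $e$ failing to impose
independent conditions on $V$, form a set of dimension at most $\rho+2e-r-2$, see
\cite[Theorem 0.1 and Section 2]{Fa}.

\item Let $\Sigma$ be a K3 surface with $\Pic\Sigma=\Z H$ and $H^2=2g-2$. All Petri
maps of a general curve in $|H|$ are injective \cite{L1}. If $g-ab=2$, the stable
sheaves with Mukai vector $(a,H,b)$ form a smooth irreducible projective fourfold
whose Picard group has rank two \cite{OG,Y}.
\end{enumerate}

In this section $Y\subset\M_g$ is an irreducible closed substack of codimension
$c\le g-2$. At a general point $[C]\in Y$, let $T\subset H^1(T_C)$ be the tangent
space and $N\subset H^0(K_C^2)$ its annihilator, so that $\dim N=c$. The derivative
of the period map sends $\xi\in T$ to the map $\sigma(\xi):H^{1,0}\to H^{0,1}$ given
by the form $(\omega,\omega')\mapsto\xi(\omega\omega')$. Multiplication
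$\pr^{g-1}\times\pr^{g-1}\to\pr H^0(K_C^2)$ is a finite morphism, so
\begin{equation}\label{hopf}
\dim\{([\omega],[\omega']):\ \omega\omega'\in N\}\le c-1\le g-3 .
\end{equation}
The first lemma is related to the results of \cite{CGT} on endomorphisms of
Jacobians.

\begin{lem}\label{mono}
The monodromy of any smooth dense open part of $Y$ on $H=H^1(C,\mathbb C)$ is
Zariski dense in $Sp(H)$.
\end{lem}
\begin{pf}
Let $\mathfrak g$ be the Lie algebra of the Zariski closure. By semisimplicity and
the theorem of the fixed part \cite{D1}, $\mathfrak g$ is semisimple, it is
normalized by the operator $h$ equal to $\frac12$ on $H^{1,0}$ and $-\frac12$ on
$H^{0,1}$, and $\sigma(T)\subset\mathfrak g^{-1,1}$. Write $h=h_0+z$, with
$h_0\in\mathfrak g$ and $z$ centralizing $\mathfrak g$.

Suppose that $H$ is reducible. Then it has an $h$-stable submodule $H'\ne0,H$:
take any proper submodule if $z$ is scalar, and an eigenspace of $z$ otherwise.
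Let $i,j$ be the dimensions of the $(1,0)$ and $(0,1)$ parts of $H'$. After complex
conjugation we may assume $i\ge j$, so that $i\ge1$ and $j\le g-1$. The $(1,0)$
part of $H'^\perp$ has dimension $g-j$, and its product with the $(1,0)$ part of
$H'$ lies in $N$. Since $(i-1)+(g-j-1)\ge g-2$, this contradicts (\ref{hopf}).

So $H$ is irreducible and $h\in\mathfrak g$. Now $H$ is a tensor product of
representations of the simple factors of $\mathfrak g$, and $h$ has only two
eigenvalues. Hence $h$ and $\mathfrak g^{-1,1}$ lie in a single simple factor
$\mathfrak s$, and $\mathfrak g^{-1,1}$ is the abelian nilradical of a parabolic
subalgebra of $\mathfrak s$. By \cite{RRS}, each of its elements is conjugate to a
sum of root vectors $e_i\in\mathfrak g^{-1,1}$ for mutually orthogonal long roots.
The corresponding copies of $\mathfrak{sl}_2$ commute. Since $e_ie_j=0$ on $H$, at
most one copy acts non-trivially on each irreducible constituent for their
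product, and so the ranks of the $e_i$ add up. Therefore every rank in
$\mathfrak g^{-1,1}$ is a multiple of the rank $\ell$ of a long root vector.

Take $n$ general points of $C$, where $n=c+1$ or $c+2$. Any $c$ of the evaluations
at these points are independent on $N$. So some combination $\xi$ of all $n$
evaluations, with no zero coefficient, lies in $T$. As $n\le g$, the rank of
$\sigma(\xi)$ is $n$. Thus $\ell=1$. It follows that $\mathfrak s=\mathfrak g$ and
that $\mathfrak g$ is generated by elements of rank one. An irreducible subalgebra
of $\mathfrak{sp}(H)$ with this property is $\mathfrak{sp}(H)$, see
\cite[Lemme 5.11]{D2}.
\end{pf}

Let $Y_n\subset\Mb_{g,n}$ be the preimage of the closure of $Y$. It is irreducible
of codimension $c$.

\begin{lem}\label{pos}
For $m=2g-2-c$ we have $\int_{Y_2}\lambda_g\psi_1^m\psi_2>0$.
\end{lem}
\begin{pf}
By the dilaton equation the integral is $(2g-1)\int_{Y_1}\lambda_g\psi_1^m$.
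Replace $Y_1$ by a generically finite cover $V$ which is smooth and projective,
with normal crossing boundary. Let $A$ be an ample class on $V$.

In a unitary frame of the Hodge bundle, $\sigma$ is a symmetric matrix of
$(1,0)$-forms, and the curvature matrix is
$(\sum_l\sigma_{jl}\wedge\bar\sigma_{kl})_{j,k}$ up to transposition. Expanding its
determinant shows that the top Chern form is the Gaussian average, over
$\omega\in H^0(K_C)$, of the semipositive forms
\[
\bigwedge_{j=1}^g\frac{\sqrt{-1}}{2\pi}\,
(\sigma\omega)_j\wedge\overline{(\sigma\omega)_j}.
\]
Such a form is non-zero when $\xi\mapsto\sigma(\xi)\omega$ maps $T$ onto $H^{0,1}$,
that is, when $\omega H^0(K_C)\cap N=0$. By (\ref{hopf}) this holds for general
$\omega$. Fact 2 then gives $\int_V\lambda_gA^m>0$.

The class $\psi_1$ is relatively ample over $Y_0$, and $\lambda$ is big on $Y_0$ by
Torelli's theorem. So $\psi_1+k\lambda$ is big on $V$ for large $k$. The Wronskian
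shows that $\binom{g+1}2\psi_1-\lambda$ is effective on $V$. Hence $\psi_1$ is big,
and $k\psi_1-A$ is effective for some $k>0$. By Fact 2,
\[
\int_V\lambda_g\big((k\psi_1)^m-A^m\big)
=\sum_{i=0}^{m-1}\int_V\lambda_g\,(k\psi_1-A)(k\psi_1)^iA^{m-1-i}\ge0 .
\]
\end{pf}

\begin{defi}
{\rm The {\em spine} of a two-pointed nodal curve of compact type is the chain of
components $C_1,\dots,C_n$ leading from the first marked point to the second. It
enters $C_v$ at a point $x_v$ and leaves at $y_v$, where $x_1$ and $y_n$ are the
marked points. We call $C_v$ {\em free} if $x_v-y_v$ has infinite order in
$J^0(C_v)$.}
\end{defi}

The next argument is modelled on the splitting of the double ramification cycle
under a $\psi$ class \cite{BSSZ}.

\begin{lem}\label{chain}
$Y_2$ contains a curve of compact type whose spine has at least $g-c$ free
components.
\end{lem}
\begin{pf}
For positive integers $h_1,\dots,h_n$ with sum $g$, consider the map
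$\prod_v\Mb_{h_v,2}\to\Mb_{g,2}$ which glues the curves in a chain. The pull back
of $\lambda_g$ is $\prod\lambda_{h_v}$. Let $D_v$, $\Theta_v$ and
$\Psi_v=\psi_{v,1}+\psi_{v,2}$ denote the classes on the $v$-th factor. Call an
irreducible closed subset $X$ of the product {\em admissible} if it maps into
$Y_2$, if
\begin{equation}\label{dimX}
\dim X+n\ge3g-c,
\end{equation}
and if $\int_X\lambda_gP\ne0$ for some polynomial $P$ in the $\psi_{v,i}$ and
$\Theta_v$. By Lemma \ref{pos}, $Y_2$ is admissible with $n=1$. Choose an
admissible $X$ with $n$ maximal.

Each component of $D_v$ is the image of a finite gluing map from a product with
$n+1$ factors. Under this map, $\psi$ classes pull back to $\psi$ classes and
$\Theta_v$ pulls back to the sum of the two new classes $\Theta$. If $X$ were
contained in $D_v$, it would therefore lift to an admissible subset. If
$\int_X\lambda_gD_vP$ were non-zero for some $P$, then a component of $X\cap D_v$
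would lift to an admissible subset. Both are excluded by the maximality of $n$. So
$X\not\subset D_v$, and we may identify $2\Theta_v$ with $\Psi_v$ in all our
integrals.

In particular, some monomial in the $\psi_{v,i}$ has non-zero integral against
$\lambda_g$. All such integrals are non-negative by Fact 2, so
$\int_X\lambda_g\prod\Psi_v^{j_v}>0$ for suitable $j_v$. Thus
\[
\int_X\lambda_g\prod_v\Theta_v^{j_v}\ne0,\qquad\sum_vj_v=\dim X-g .
\]
By Facts 2 and 3, the general point of $X$ is of compact type and $j_v\le h_v$. As
$X\not\subset D_v$, the two marked points of its $v$-th curve lie on one component.
If $j_v>0$, Fact 3 shows that this component is free at a very general point of
$X$. Let $n'$ be the number of $v$ with $j_v>0$. Then
$\dim X-g=\sum j_v\le g-(n-n')$, and (\ref{dimX}) gives $n'\ge g-c$.
\end{pf}

\section{The Petri map}
The following lemma adapts the proofs of the Gieseker--Petri theorem by
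degeneration to chains \cite{EH,We,JP}. Here the components may have any genus and
any moduli.

Let $R=\mathbb C[[\tau]]$. Let $\mathcal C$ be a regular projective curve over $R$,
with smooth generic fiber and two-pointed nodal special fiber of compact type. Let
$\cL$ be a line bundle on $\mathcal C$, with restriction $L$ to the generic fiber
and $L_v$ to the component $C_v$ of the spine.

\begin{lem}\label{limit}
Assume the following.
\begin{enumerate}
\item[(i)] For every component $C'$ off the spine, $\cL|_{C'}(-z)$ has no
cohomology, where $z$ is the node of $C'$ leading towards the spine.
\item[(ii)] For every $v$ we have $\sum h^0(L_v(ix_v+jy_v))\le1$, the sum being
over all $(i,j)\in\Z^2$ for which this bundle has degree $g(C_v)-1$.
\end{enumerate}
Then $\mu_L$ is injective.
\end{lem}
\begin{pf}
Put $\cL'=\omega_{\mathcal C/R}\otimes\cL^{-1}$. Let $V$ and $W$ be the spaces of
sections of $\cL$ and $\cL'$ on the generic fiber, and let $V_v,W_v$ be the lattices
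of sections with no pole along $C_v$. Their reductions $\bar V,\bar W$ modulo $\tau$
are spaces of rational sections of $L_v$ and $K_{C_v}\otimes L_v^{-1}$. All orders
on $C_v$ refer to these two bundles.

These sections are regular away from $x_v,y_v$. Indeed, let $B$ be a tree of
components off the spine, attached to $C_v$ at $z$. By (i) and induction on the
tree, $\cL|_B(-z)$ has no cohomology. By duality, neither has $\cL'|_B$. Scale an
element of $V$ or $W$ so that it has no pole along $C_v$ or the attached trees, and
does not vanish on all of them. By the two vanishings it is non-zero on $C_v$, and
an element of $W$ vanishes at $z$ as a section of $\cL'$. This proves the
assertion.

Suppose that $0\ne\varphi\in V\otimes W$ and $\mu_L(\varphi)=0$. Let $m_v$ be the
largest integer with $\varphi\in\tau^{m_v}V_v\otimes W_v$. Take the first $v$ at
which $m_v$ is minimal, and scale $\varphi$ so that $m_v=0$. Write $x=x_v$, $y=y_v$,
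and let $\bar\varphi\ne0$ be the image of $\varphi$ in $\bar V\otimes\bar W$. Let
$F_y^k$ be the span of the tensors $s\otimes t$ with ${\rm ord}_y(st)\ge k$, and
define $F_x^k$ similarly. We claim that
\begin{equation}\label{filt}
\bar\varphi\in F_x^0\cap F_y^{-1}.
\end{equation}
If $v<n$, choose bases $s_i$ of $V_v$ and $t_j$ of $W_v$ such that
$\tau^{-e_i}s_i$ and $\tau^{-f_j}t_j$ are bases of $V_{v+1}$ and $W_{v+1}$. Near $y$,
the divisor of $s_i$ is $e_iC_{v+1}$ plus an effective divisor not containing $C_v$.
So ${\rm ord}_y\bar s_i\ge e_i$, and likewise ${\rm ord}_y\bar t_j\ge f_j-1$. If the
coefficient of $s_i\otimes t_j$ in $\varphi$ is a unit, then
$e_i+f_j\ge m_{v+1}\ge0$. Hence $\bar\varphi\in F_y^{-1}$. If $v>1$, the same argument
with $m_{v-1}\ge1$ gives $\bar\varphi\in F_x^0$. At $x_1$ and $y_n$ all sections are
regular. This proves (\ref{filt}).

Choose bases of $\bar V$ and $\bar W$ adapted to the orders at both $x$ and $y$, and
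let $s\otimes t$ be a product of basis vectors occurring in $\bar\varphi$. By
(\ref{filt}), the differential $st$ has at worst one simple pole, so it is
holomorphic. Therefore the bundle
\[
M=L_v\big(-{\rm ord}_x(s)\,x-{\rm ord}_y(s)\,y\big)
\]
has $s\in H^0(M)$ and $t\in H^0(K_{C_v}\otimes M^{-1})$. If $\deg M<g(C_v)-1$, adding
a multiple of $x$, or of $y$, gives two non-zero terms in the sum (ii). If
$\deg M>g(C_v)-1$, subtracting does the same, by Riemann--Roch. So $M$ gives the
unique non-zero term of that sum, and $s,t$ are determined up to scalars. Thus
$\bar\varphi$ is a non-zero multiple of $s\otimes t$. As $st\ne0$, this contradicts
$\mu_L(\varphi)=0$.
\end{pf}

\begin{theor}\label{petri}
For every $d$, the pairs $(C,L)$ with $\mu_L$ not injective form a closed subset of
dimension at most $3g-4$ in the $(4g-3)$-dimensional universal Jacobian of degree
$d$.
\end{theor}
\begin{pf}
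Let $Z$ be an irreducible component, let $Y\subset\M_g$ be its image, of codimension
$c$, and let $f$ be the dimension of the general fiber $Z_C$. We must show that
$f<c$. Assume that $f\ge c$.

On $Z$ both factors of the Petri map have dimension at least $2$, so its image has
dimension at least $3$. At a general point of $Z_C$ this image annihilates the
tangent space. Hence $c\le f\le g-3$, and Section 2 applies to $Y$. The class of
$Z_C$ in $J^d(C)$ is monodromy invariant, so by Lemma \ref{mono} it is a positive
multiple of $\theta^{g-f}$.

Take a one-parameter family in $Y_2$ whose special member is given by Lemma
\ref{chain}, and whose other members lie over an open part of $Y$ where $Z$ is
flat. Resolve the total space. This only inserts rational components in the
special fiber $C_0$. Choose a multidegree $(d_i)$ on $C_0$, of total degree $d$, with
$d_i$ equal to the genus on each component off the spine. The corresponding
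relative Picard scheme is smooth and proper, with special fiber
$J_0=\prod J^{d_i}(C_i)$. The limit $Z_0\subset J_0$ of the cycles $Z_C$ again has
class a positive multiple of $\theta^{g-f}$.

We now choose subvarieties $\Gamma_i\subset J^{d_i}(C_i)$ on which the hypotheses of
Lemma \ref{limit} hold. On a free component, the effective loci of the twists in
(ii) are pairwise distinct translates of the irreducible theta divisor. So (ii)
fails only on their singular loci and their pairwise intersections, a countable
union of subsets of codimension at least two. Let $\Gamma_i$ be a complete curve
avoiding these subsets. On every other component let $\Gamma_i$ be a very general
point.

The product $\Gamma=\prod\Gamma_i$ has dimension at least $g-c\ge g-f$. Since
$\theta$ is ample, $[Z_0]\cdot[\Gamma]\ne0$, and so $Z_0$ meets $\Gamma$. After a base
change, a point of $Z_0\cap\Gamma$ is the limit of a line bundle $L$ on the generic
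fiber with $\mu_L$ not injective. Resolving once more inserts rational components
carrying the trivial bundle, which preserves (i) and (ii). This contradicts Lemma
\ref{limit}.
\end{pf}

\begin{rem}
{\rm The bound is attained, for example by the bundles $g^1_2+D$ on hyperelliptic
curves, with $D$ effective of degree $g-3$.}
\end{rem}

\section{The Hilbert scheme}
From now on $\rho\ge2$. Let $\X$ be the stack of tuples $(C,L,s_0,\dots,s_r)$, where
$(C,L)\in\J$ and the $s_i$ are linearly independent sections of $L$. The Hilbert
scheme is the open substack where the $s_i$ define an embedding, so we have maps
\[
\hilb\hookrightarrow\X\stackrel{\phi}{\longrightarrow}\J\longrightarrow\M_g .
\]
Let $\X^\flat\subset\X$ be defined by $a\,h^1(L)<g$, and let $\U\subset\X$ be the open
substack where $\mu_L$ is injective. On $\U$ we have $h^0h^1\le g$, and either $h^0>a$
or $h^1=b$. Hence $\U\subset\X^\flat$. By Fact 4, $\U$ is smooth over $\M_g$, and in
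each fiber
\begin{equation}\label{strata}
\text{the locus $h^1(L)=i$, if non-empty, has codimension $i(i-b)$.}
\end{equation}

\begin{lem}\label{irr}
The stack $\U$ is irreducible, and the preimage in $\U$ of every prime divisor of
$\M_g$ is a prime divisor.
\end{lem}
\begin{pf}
By smoothness, it suffices to show that the fiber $\U_C$ is non-empty and
irreducible when $C$ is general in $\M_g$ or in a prime divisor. By Theorem
\ref{petri}, only finitely many $L\in J^d(C)$ then have non-injective Petri map.

If $b\le0$, then $W^r_d(C)=J^d(C)$. If $b>0$, Fact 4 shows that $W^r_d(C)$ is normal
of dimension $\rho$ outside a finite set. It is therefore determinantal of the
expected dimension, hence Cohen--Macaulay. As $\rho\ge2$, it is normal. Being
connected, it is irreducible. In both cases the part of $\U_C$ where
$h^1=\max(b,0)$ is a frame bundle over a non-empty open subset of $W^r_d(C)$, and it
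is dense by (\ref{strata}).
\end{pf}

\begin{lem}\label{normal}
The stack $\X^\flat$ is irreducible and normal, and $\X^\flat\setminus\U$ has
codimension at least two.
\end{lem}
\begin{pf}
Locally over $\J$, the stack $\X$ is open in the subscheme of $E_0^{\oplus a}$ defined
by the equations $u(s_i)=0$. So all its components have dimension at least
$e=4g-4+a(d-g+1)$, which is the dimension of $\U$. The locus of Theorem \ref{petri}
has dimension at most $3g-5$ in the stack $\J$. The fibers of $\X^\flat\to\J$ have
dimension $a\,h^0(L)\le a(d-g+1)+g-1$. Hence $\dim(\X^\flat\setminus\U)\le e-2$. It
follows that $\U$ is dense, and that $\X^\flat$ is a local complete intersection which
is smooth in codimension one.
\end{pf}

We call the case $d=g+r\ge2g-1$ {\em exceptional}.

\begin{lem}\label{lef}
Exclude the exceptional case, and let $C$ be a curve on which $\mu_L$ is injective
for all $L\in J^d(C)$. Then $\phi^*:\Pic\J_C\to\Pic\X_C$ is injective with
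torsion-free cokernel, and it is bijective if $\rho\ge3$. Moreover
$\Pic^0G^r_d(C)=\Pic^0J^d(C)$.
\end{lem}
\begin{pf}
Put $J=J^d(C)$ and $G=G^r_d(C)$. The latter is smooth, and it is irreducible as in
Lemma \ref{irr}. A Poincar\'e bundle gives $\J_C=J\times B\mathbb G_m$, so that
$\Pic\J_C=\Pic J\oplus\Z\zeta$ with $\zeta$ of weight one. It also gives a
tautological bundle $S\subset E_0$ of rank $a$ on $G$. The fiber $\X_C$ is the
complement in $\pr(S^{\oplus a})$ of the irreducible determinant divisor, whose class
is $\det S+a\zeta$ with $\zeta=\cO(1)$. So $\phi^*$ has the same kernel and cokernel as
\begin{equation}\label{picG}
\Pic J\oplus\Z\det S\longrightarrow\Pic G .
\end{equation}

If $b<0$, then by (\ref{strata}) the map $G\to J$ is a Grassmann bundle outside
subsets of codimension two in source and target. If $b=0$ and $d\le2g-2$, the map
is birational with one exceptional prime divisor. At its general point the map is
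the blow up of the locus of special bundles, so this divisor is the reduced zero
scheme of $\det(E_0/S\to E_1)$. In both cases (\ref{picG}) is bijective.

Let $b>0$. Both $G$ and its Serre dual $G^{b-1}_{2g-2-d}(C)$ contain
$W^r_d\setminus W^{r+1}_d$ with complement of codimension at least two. On this set
the determinants of their tautological bundles are inverse to each other modulo
$\Pic J$. We may thus exchange $a$ and $b$ and assume $1\le a\le b$.

We recall the argument of \cite{FL,Db}. Let $n_i$ be the rank of $E_i$, so that
$n_0-n_1=a-b$, and let $\mathbf G\supset G$ be the bundle of $a$-planes in $E_0$. By
ampleness the variety
\[
Q=\{[\beta]\in\pr(\Hom(E_1,E_0)):\ {\rm tr}(u\beta)\ne0\}
\]
is affine. Let $Q'$ consist of the pairs $(S,[\beta])\in\mathbf G\times_JQ$ with
${\rm im}\,\beta\subset S$. It is a bundle of affine spaces over $\mathbf G\setminus G$.
The map $Q'\to Q$ is proper. Over the locus where $\beta$ has rank $l$, which has
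dimension $g+l(n_0+n_1-l)-1$, its fibers have dimension $(a-l)(n_0-a)$. For
$1\le l\le a$,
\[
g+l(n_0+n_1-l)-1+2(a-l)(n_0-a)=2\dim\mathbf G-\rho-1-(a-l)(b-l).
\]
Artin's vanishing theorem and the Leray spectral sequence now give
$H^i(\mathbf G\setminus G,\Z)=0$ for $i\ge2\dim\mathbf G-\rho$. By duality,
$H_i(\mathbf G,G;\Z)=0$ for $i\le\rho$. So $H^i(\mathbf G,\Z)\to H^i(G,\Z)$ is bijective
for $i<\rho$, and injective with torsion-free cokernel for $i=\rho$.

In particular $\mathbf G$ and $G$ have the same $\Pic^0$. By injectivity, a class on
$\mathbf G$ has type $(1,1)$ if its restriction does. So $\Pic\mathbf G\to\Pic G$,
which is the map (\ref{picG}), is injective, and its cokernel embeds in the cokernel
on $H^2$.
\end{pf}

The classes $\sA,\sB,\sC$ are already defined on $\J$, as Deligne pairings.

\begin{lem}\label{k3}
Let $\rho=2$ and $\cN\in\Pic\U$. Then the restriction of $\cN$ to the geometric
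generic fiber $\X_C$ lies in $\phi^*\Pic\J_C$.
\end{lem}
\begin{pf}
Let $\M'\subset\M_g$ be the open substack of the curves considered in Lemma \ref{lef},
and let $\G\to\M'$ be the smooth proper family of the $G^r_d(C)$. Since $\X|_{\M'}$ is
a $PGL_a$-torsor over $\G$, we may regard $\cN,\sA,\sB$ as elements of
$\Pic\G\otimes\Q$. Take $\Sigma$ as in Fact 6, and a non-empty affine open set
$U\subset|H|$ of smooth curves all of whose Petri maps are injective. We claim that
$\Pic\G_U$ has rank at most two.

As $\rho<a$, every series in $\G_U$ is complete and base point free. Its
Lazarsfeld--Mukai bundle $E$ is the dual of the kernel of
$H^0(L)\otimes\cO_\Sigma\to L$. It fits in a sequence
\[
0\longrightarrow H^0(L)^\vee\otimes\cO_\Sigma\longrightarrow E\longrightarrow
K_C\otimes L^{-1}\longrightarrow0,
\]
and it has Mukai vector $(a,H,b)$, with $h^0(E)=a+b$ and $h^1(E)=h^2(E)=0$. A non-zero
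torsion-free quotient of $E$ is generically generated by sections, and its double
dual is not trivial because $h^0(E^\vee)=0$. Its determinant is therefore a positive
multiple of $H$, and so $E$ is stable.

Let $M$ be the open part of the moduli space of Fact 6 where $h^1=h^2=0$. Let
$P\to M$ be the fibration in Grassmannians of $a$-planes in $H^0(E)$. The above
sequence defines an injective morphism $\G_U\to P$. Both varieties are smooth and
irreducible of dimension $g+2=ab+4$, so it is an open immersion. The general fiber
of $\G_U\to M$ has dimension $ab>2$, so it is not contracted by the map to $U$. It
thus carries a non-constant regular function, and its complement in the Grassmannian
contains a divisor. Hence $P\setminus\G_U$ contains a divisor of infinite order in
$\Pic P$. As $\Pic P$ has rank at most three, the claim follows.

On $\J_C$ we have $\sA=2d\zeta-2\theta$ and $\sB=(2g-2)\zeta$ modulo $\Pic^0J^d(C)$. By
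Lemma \ref{lef} these classes are independent on $\G_U$. So $\cN-\alpha\sA-\beta\sB$
vanishes on $\G_U$ for some $\alpha,\beta\in\Q$. Since $\M'$ is connected, this class
is numerically trivial on every geometric fiber of $\G$, and a multiple of it lies in
$\Pic^0G^r_d(C)=\Pic^0J^d(C)$. Thus a multiple of $\cN|_{\X_C}$ comes from $\J_C$. The
cokernel in Lemma \ref{lef} is torsion-free, so $\cN|_{\X_C}$ does too.
\end{pf}

\begin{lem}\label{global}
The map $\phi^*:\Pic\J\to\Pic\U$ is surjective. It is injective outside the exceptional
case. In that case its kernel is generated by the determinant of cohomology of $L$.
\end{lem}
\begin{pf}
In the exceptional case, $\U$ is the frame bundle of the vector bundle on $\J$ with
fibers $H^0(L)$, and the assertion follows. Assume that we are in another case.

Let $\mathbb K$ be the function field of $\M_g$. Since
$\overline{\mathbb K}\cong\mathbb C$, Lemma \ref{lef} applies to the geometric generic
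fiber. The invertible functions on $\J_{\overline{\mathbb K}}$ are constant. So are
those on $\X_{\overline{\mathbb K}}$, a $PGL_a$-torsor over a projective variety. Hence
every isomorphism between the pull backs of two line bundles on
$\J_{\overline{\mathbb K}}$ comes from a unique isomorphism between them.

Let $\cN\in\Pic\U$. By Lemmas \ref{lef} and \ref{k3}, $\cN\cong\phi^*\cN'$ over a finite
Galois extension of $\mathbb K$. By what we have just said, the descent datum of $\cN$
induces one on $\cN'$. So $\cN'$ and the isomorphism are defined over $\mathbb K$, and
$\cN'$ extends to the smooth stack $\J$. Then $\cN-\phi^*\cN'$ is a combination of prime
divisors not dominating $\M_g$. By flatness and Lemma \ref{irr}, these are pull backs
from $\M_g$. This proves surjectivity.

If $\phi^*\cN'$ is trivial, then $\cN'$ is trivial over $\mathbb K$. So it is the pull
back of a line bundle $\Lambda$ on $\M_g$. A trivialization of $\Lambda$ on $\U$ is
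constant on the generic fiber, so it is a rational section of $\Lambda$. By Lemma
\ref{irr} this section has neither zeros nor poles.
\end{pf}

By Fact 5 with $e=2$, the Hilbert scheme meets $\U$. It remains to estimate its
complement.

\begin{lem}\label{ample}
If $r\ge4$, then $\U\setminus\hilb$ has codimension at least two in $\U$.
\end{lem}
\begin{pf}
Fact 5 with $e=2$ gives this on the general fiber. By Lemma \ref{irr}, it is enough to
find a point of $\U\cap\hilb$ over any given prime divisor $Y\subset\M_g$. If $b\le0$,
we use Halphen's theorem: every curve has a non-special very ample bundle of degree
$d\ge g+3$. Assume $b>0$, so that $g\ge ab+2\ge7$.

Call a stable curve {\em good} if all smooth curves in some analytic neighborhood of
it carry a very ample $L$ of degree $d$ with $h^0(L)=a$. It suffices to find a good
curve in the closure $\overline Y$. Indeed, such bundles form an open subset of
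$W^r_d(C)$, and for general $C\in Y$ only finitely many have non-injective Petri map.

Let $C'$ be a general curve of genus $g-1$, and let $L'\in W^r_{d-1}(C')$ be general.
Then $h^0(L')=a$ and $\mu_{L'}$ is injective. By Fact 5, $L'$ embeds $C'$ in $\pr^r$, and
only finitely many divisors of degree three lie on a line. Choose $p\in C'$ outside
these divisors, with $h^0(L'(-kp))=a-k$ for $0\le k\le a$.

\smallskip\noindent{\bf Curves with one node:} For $y\ne p$, the curve $C'/(p\sim y)$
is good. It is the stable model of the nodal curve $X=C'\cup\ell\subset\pr^r$, where
$\ell$ is the line through $p$ and $y$, and $h^0(\cO_X(1))=a$. The Euler sequence and
the injectivity of $\mu_{L'}$ give $H^1(T_{\pr^r}|_{C'})=0$. Also
$H^1(T_{\pr^r}|_\ell(-2))=0$. So $H^1(T_{\pr^r}|_X)=0$, and the embedding extends to all
small deformations of $X$.

\smallskip\noindent{\bf Elliptic tails:} The curve $C_0=C'\cup_pE$ is good for every
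stable pointed curve $(E,p)$ of genus one. Choose a line bundle $M\not\cong\cO_E(p)$ of
degree one. For $k=0,1,2$, let $L_k$ be the bundle on $C_0$ with restrictions $L'(-kp)$
and $M(kp)$. The sequence
\[
0\longrightarrow M((k-1)p)\longrightarrow L_k\longrightarrow L'(-kp)\longrightarrow0
\]
gives $h^0(L_k)=a$ and $H^i(L_0)=H^i(L')$. Hence the cup product
$H^1(\cO_{C_0})\to\Hom(H^0(L_0),H^1(L_0))$ is surjective. The locus $h^0\ge a$ in the
relative Picard space of a versal deformation of $C_0$ is thus smooth over the base at
$L_0$. So $L_0$ extends to the versal family, with $h^0=a$ on all nearby fibers. Twisting
by the Cartier divisor swept out by the tails extends $L_1$ and $L_2$, without changing
the bundles on smooth fibers. By semicontinuity $h^0$ is constant in all three families,
so all sections extend.

Since the relative Hilbert scheme of two points is proper, it suffices to show that each
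subscheme $\xi\subset C_0$ of length two imposes two conditions on some $H^0(L_k)$. Note
that $H^0(L_k)$ maps onto $H^0(M(kp))$.
\begin{itemize}
\item If $\xi$ is disjoint from $E$, use $L_0$.
\item If $\xi=\{x,y\}$ with $x\in E$ and $y\notin E$, use $L_1$. The bundle $M(p)$ has no
base point. Since $2p+y$ is not on a line, some section of $L'(-2p)$ is non-zero at $y$,
and it extends by zero on $E$.
\item If $\xi$ is supported on $E$, use $L_2$. The bundle $M(2p)$ is very ample, which
settles the case $\xi\subset E$. Otherwise $\xi$ is a tangent vector at $p$. We then also
use a section of $L'(-2p)$ with a simple zero at $p$, extended by zero.
\end{itemize}

\noindent{\bf Test curves:} Suppose that $\overline Y$ contains no good curve, and write
its class as $\alpha\lambda-\sum\beta_i\delta_i$. We have $\alpha>0$, since a complete curve
in $\M_g$ joins a point of $Y$ to a point outside $Y$. The following standard families
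\cite[Chapter 3]{HM} have degree zero on $\delta_i$ for $i\ge2$:
\[
\begin{array}{l|ccc}
&\lambda&\delta_0&\delta_1\\ \hline
\text{a general pencil of plane cubics attached at }p&1&12&-1\\
C'/(p\sim y),\ y\in C'&0&2-2g&1\\
\text{a fixed elliptic tail attached at }y\in C'&0&0&4-2g
\end{array}
\]
All members of the first two families are good, and so is one member of the third. Hence
\[
\alpha=12\beta_0-\beta_1,\qquad\beta_1=(2g-2)\beta_0,\qquad\beta_1\ge0 .
\]
This gives $\alpha=(14-2g)\beta_0\le0$, a contradiction.
\end{pf}

\section{The classes of the generators}

\begin{lem}\label{basis}
The classes $\frac12(\sA+\sB)$, $\frac12(\sA-\sB)$ and $\frac1{12}\sC$ form a basis of
$\Pic\J$.
\end{lem}
\begin{pf}
By Grothendieck--Riemann--Roch, the three determinants of cohomology in Fact 1 are
\[
\lambda=\tfrac1{12}\sC,\qquad\lambda+\tfrac12(\sA-\sB),\qquad\lambda+\tfrac12(\sA+\sB).
\]
These identities hold integrally, because $\Pic\J$ is torsion-free.
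\end{pf}

We use the same symbols for the pull backs of these line bundles to $\hilb$.

\begin{theor}\label{main}
Let $g\ge4$, $r\ge3$ and $\rho=g-(r+1)(g-d+r)\ge2$. Then $\hb$ is an irreducible, locally
factorial variety, and its Picard group is generated over $\Z$ by
\[
\tfrac12(\sA+\sB),\qquad\tfrac12(\sA-\sB),\qquad\tfrac1{12}\sC .
\]
If $r\ge4$, these classes form a basis, unless $d=g+r\ge2g-1$. In that case the only
relation is $\frac12(\sA-\sB)+\frac1{12}\sC=0$, and the group is free of rank two.
\end{theor}
\begin{pf}
By Lemma \ref{normal}, $\hb$ is irreducible and normal, and its divisor class group is
$\Pic(\U\cap\hilb)$. This is a quotient of $\Pic\U$, so by Lemma \ref{global} it is
generated by line bundles from $\J$. These are defined on all of $\hb$, so every Weil
divisor is Cartier. For $r\ge4$ we have $\Pic(\U\cap\hilb)=\Pic\U$ by Lemma \ref{ample}.
Lemmas \ref{global} and \ref{basis} complete the proof.
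\end{pf}

\begin{rem}
{\rm The theorem describes the whole of $\hilb$ when $d>\frac{2r-1}{r+1}g+1$, the range
of Harris's irreducibility theorem \cite{Ha}. Indeed, let $L$ be special and very ample
of degree $d\ge g$. Castelnuovo's inequality $h^0(L^2)\ge3h^0(L)-3$ gives
$3h^1(L)\le2g+1-d$, and in this range that implies $(r+1)h^1(L)<g$.}
\end{rem}

\begin{rem}
{\rm For each $r\ge4$, the condition $\rho\ge2$ is sharp. Canonical curves have $\rho=0$,
and their projections from a point of the curve have $\rho=1$. Their Hilbert schemes are
$PGL_{r+1}$-torsors over open substacks of $\M_g$ and $\M_{g,1}$. So their Picard groups
have rank at most one and two, respectively. We have not determined the Picard group in
general for $\rho=0,1$.}
\end{rem}

\begin{rem}
{\rm Let $r\ge4$, and let $\widetilde{\mathfrak H}$ be the normalization of the closure of
$\hb$ in $\hilb$. By Lemmas \ref{ample} and \ref{irr}, an invertible function on $\hb$ comes
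from $\M_g$, so it is constant. The divisor class group of $\widetilde{\mathfrak H}$ is
therefore $\Pic\hb\oplus\Z^k$, where $k$ is the number of prime divisors outside $\hb$. In
particular $\Pic\widetilde{\mathfrak H}$ is free and has $\Pic\hb$ as a direct summand.

One can have $k>0$. Following the known reducible examples \cite{Ke}, take
$(d,g,r)=(24,16,8)$ and count parameters modulo $PGL_9$. Every component of $\hilb$ has
dimension at least $61$, and $\hb$ is the locus $h^1\le1$. The locus $h^1=2$ has dimension
at most $39+18=57$, since the $g^1_6$'s depend on $39$ parameters. If $h^1\ge3$, the curve
has a $g^2_6$, so it is hyperelliptic, bielliptic or trigonal. Only in the last case is the
residual bundle, $K_C-2g^1_3$, very ample. This locus has dimension $33+27=60$, so it is a
divisor in the irreducible scheme $\hilb$. Thus some bound on $h^1$ is necessary for the
statement on Weil divisors. We do not know in general whether a combination of the extra
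divisors can be Cartier.}
\end{rem}

\begin{rem}
{\rm For $r=3$ the three generators are dependent. The self-intersection formula for the
universal curve in $\mathfrak H^\flat_{d,g,3}\times\pr^3$ gives $(2d-6)\sA-4\sB-\sC=0$. We
have not determined all the relations in this case.}
\end{rem}

\end{document}
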